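\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{General covariance and Einstein's equations derived from\\
energy-momentum conservation and Newtonian relative acceleration at one event}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider local field equations $E^{ab}=T^{ab}$ for a metric in four
dimensions, with $E^{ab}$ symmetric and identically conserved, and we assume
neither covariance nor an action. If $E^{ab}$ is of at most fourth order, it is
automatically generally covariant and locally variational. Both conclusions
fail at fifth order.~--- If $E^{ab}$ is of at most third order, Newton's law
for relative acceleration, imposed for {\it one} observer at {\it one} event
in the limit of dilute dust, forces Einstein's equations. This fails at fourth
order.
\end{abstract}

\maketitle

The standard uniqueness arguments for Einstein's equations take covariance as
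an input. Schmid~\cite{Schmid} identifies $R_{00}$ with the Newtonian relative
acceleration and passes to all ten equations by Lorentz covariance and
conservation, a step for which he refers to textbooks.
Lovelock~\cite{Lovelock71} classifies the covariant conserved tensors of second
order. Anderson and Pohjanpelto~\cite{AP}, extending Takens~\cite{Takens},
prove that those of third order come from an action. These have recently been
classified~\cite{NN3,FNN}: in four dimensions, the only addition to $g^{ab}$
and $G^{ab}$ comes from Lovelock's cubic Lagrangian~\cite{Lovelock69}. Navarro
and Navarro~\cite{NN19} construct a covariant conserved tensor of order 19
without an action, announce one of order five, and ask what happens at order
four.

Here covariance is a {\it conclusion}. We derive it from conservation alone, we
settle the question of order four in four dimensions, and we obtain Einstein's
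equations from Newton's law at a single event.

The key observation is that an identically conserved expression inherits every
Killing symmetry of the metric. It therefore cannot change along a Killing
orbit, even if it contains the coordinates explicitly. Up to fourth order,
the metrics with one Killing vector are numerous enough to determine the whole
expression.

A {\it field law of order $n$} is a set of smooth functions $E^{ab}=E^{ba}$ of
$x\in\mathbb R^4$, of a Lorentzian metric $g_{ab}$, and of the arrays
$u_1,\dots,u_n$ of its partial derivatives, defined for all values of these
arguments. The field equation is $E^{ab}=T^{ab}$. Preferred frames and
arbitrary fixed background fields are allowed. The law is {\it conserved} if,
for every metric,
\begin{equation}
({\cal D}E)^b\equiv D_aE^{ab}+\Gamma^a_{ac}E^{cb}+\Gamma^b_{ac}E^{ac}=0,
\label{cons}
\end{equation}
where $D_a$ is the total derivative. A diffeomorphism $\psi$ turns a conserved
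law into a conserved law of the same order, $E^\psi[g]=\psi^*(E[\psi_*g])$. The
law is {\it covariant} if $E^\psi=E$ for all orientation-preserving local
diffeomorphisms. It is {\it variational} if ${\cal E}=\sqrt{-g}\,E$ is locally
an Euler--Lagrange expression.

{\it Theorem 1. Every conserved field law of order at most four is covariant
and variational. At order five there are conserved laws which are not
covariant, and covariant conserved laws which are not variational.}

For the Newtonian input, we fix one event $P$, the value
$g_{ab}(P)=\eta_{ab}={\rm diag}(-1,1,1,1)$, and the observer with 4-velocity
$\partial/\partial x^0$. The radial acceleration of nearby freefalling
particles, averaged over directions, obeys
$R_{00}=-3\,\partial_r\langle a_r\rangle$ at $r=0$. This is the identity of
Ref.~\cite{Schmid}, with the factor 3 of the angular average supplied. We call
$(u_1,\dots,u_n)$ {\it dust data} if $E^{ab}(P)=\rho\,\delta^a_0\delta^b_0$
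with $\rho>0$. Newton's law is required only as a limit:
\begin{eqnarray}
&&\mbox{dust data exist arbitrarily close to zero, and}\nonumber\\
&&R_{00}/\rho\,\to\,4\pi G_{\rm N}\quad\mbox{as the dust data tend to zero.}
\qquad\label{newton}
\end{eqnarray}

{\it Theorem 2. The only conserved field law of order at most three which
satisfies Eq.~(\ref{newton}) is $E^{ab}=G^{ab}/8\pi G_{\rm N}$. At order four
there are others.}

Our first step proves covariance. The second step proves the existence of an
action. The third step uses Newton's law.

We need three tools: (1)~the algebra of plane waves, (2)~the leading symbol of
a conserved law, and (3)~a test by metrics with a Killing vector. Obtaining
polynomiality from Eq.~(\ref{cons}) and testing identities on waves are
established techniques for covariant tensors~\cite{Lovelock71,AP,FNN}.

%-------------------------------------------------------------- tool 1
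\medskip
The {\it waves} $\xi^{\otimes d}\otimes y\otimes y$ span the arrays $u_d$. The
covector $\xi$ is the momentum, and the covector $y$ is the polarization. We
write $\partial_d(\xi,y)$ for the derivative along a wave, and $\partial_d(i)$
if the wave is $(\xi_i,y_i)$. Repeated derivatives are polynomials in the
momenta and polarizations, so it suffices to test them on generic waves. We
regard $E$ as the quadratic form $E(z)=E^{ab}z_az_b$, and $\xi\cdot E$ means
$\xi_aE^{ab}$. Square brackets denote determinants of four covectors, with a
digit $i$ standing for $\xi_i$, as in $[z123]$.

The operator $\gamma=\xi_a\,\partial/\partial y_a$ turns a wave into the
{\it pure-gauge wave} $\xi^{\otimes d}\otimes(\xi\otimes y+y\otimes\xi)$, which
is produced by a coordinate change of degree $d+1$. We call a polynomial
{\it gauge invariant} if $\gamma$ annihilates it. Classical invariant theory
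gives three facts.

(a) A gauge-invariant polynomial of degree $d$ in $\xi$ and $p$ in $y$ is an
$sl_2$ highest-weight vector of weight $d-p$. It vanishes if $d<p$. For $d=p=2$
it is $SL_2$-invariant, hence a quadratic form in $\xi\wedge y$. We then call
it a {\it function of the plane} $\Pi={\rm span}(\xi,y)$.

(b) On a pencil $\xi\wedge(y+sy')$, a function of the plane is quadratic in
$s$. It is therefore zero if it vanishes whenever $\Pi$ shares a nonzero
covector with one of several generic planes, with total multiplicity above two.

(c) A polynomial of degree two in each of $\xi,y,z$, gauge invariant in both
$y$ and $z$, is $SL_3$-invariant. It is a quadratic form in
$\xi\wedge y\wedge z$, hence symmetric in $y$ and $z$.

%-------------------------------------------------------------- tool 2
\medskip
The {\it leading symbol} is defined for a nonzero law which is polynomial in
$u_3$ and $u_4$. Give $u_d$ the {\it weight} $d-2$ for $d\ge3$, and treat
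$x,g,u_1,u_2$ as parameters. Let $w$ be the highest weight in $E$, and let $r$
be the highest degree in $u_4$ among the terms of weight $w$. With $q=w-2r$ and
$m=r+q$, the leading symbol, of {\it type} $(r,q)$, is
\[
V=\partial_4(1)\cdots\partial_4(r)\,
\partial_3(r+1)\cdots\partial_3(m)\,E(z)\not\equiv0 .
\]

{\it Lemma 1. A nonzero conserved law of order at most four is polynomial in
$u_3,u_4$. The quadratic form $V$ has $\xi_1,\dots,\xi_r$ in its kernel and
vanishes at $z=\xi_{r+1},\dots,\xi_m$. For $r=0$ all momenta are in the kernel.
The type is $(0,\le3)$, $(1,\le4)$, $(2,\le2)$, or $(3,0)$. Thus $w\le6$, and
for $w=6$,}
\begin{eqnarray}
(3,0):&&V=[z123]^2\,W,\nonumber\\
(2,2):&&V=[z123][z124]\,W,\nonumber\\
(1,4):&&V=B\,W+B'\,W',\label{factor}
\end{eqnarray}
{\it where $B=[z123][z145]$, $B'=[z124][z135]$, and $W,W'$ are polynomials of
degree two in each $\xi_i$ and each $y_i$.}

The proof: for $d\ge2$ the Christoffel symbols do not contain $u_d$, so
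$\partial_d{\cal D}={\cal D}\partial_d+\xi\cdot\partial_{d-1}$, with the same
wave throughout. Applying $\partial_5$ and $\partial_4$ to Eq.~(\ref{cons})
gives
\begin{eqnarray}
\xi\cdot\partial_4E&=&0,\label{A}\\
{\cal D}\,\partial_4E+\xi\cdot\partial_3E&=&0.\label{B}
\end{eqnarray}
We contract Eq.~(\ref{B}) with $\xi_b$ and use Eq.~(\ref{A}),
\begin{equation}
\xi_a\xi_b\,\partial_3E^{ab}=-\,\xi_b\,\Gamma^b_{ac}\,\partial_4E^{ac}.
\label{C}
\end{equation}

By Eq.~(\ref{A}), a fourth derivative in $u_4$ has four generic covectors in
its kernel. Hence $E$ is at most cubic in $u_4$. Suppose that all derivatives
$\partial_4^{s+1}\partial_3^NE$ vanish. By Eq.~(\ref{C}), each
$\partial_4^{s}\partial_3^{N+10}E$ then vanishes at ten generic values of $z$,
so it is zero. Downward induction from $s=3$ proves polynomiality.

The kernel property follows from Eq.~(\ref{A}). The zeros of $V$ follow from
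Eq.~(\ref{C}), whose right-hand side would require weight $w+1$.

Next we differentiate Eq.~(\ref{B}) until its second term becomes
$\xi_{r+1}\cdot V$, and we commute the derivatives through ${\cal D}$. Terms
which require weight above $w$, or weight $w$ and degree above $r$ in $u_4$,
vanish. For $r=0$ this leaves $\xi_1\cdot V=0$, hence $q\le3$. For $r=1$ it
leaves
\begin{equation}
\xi_2\cdot V+\xi_1\cdot\tilde V=0,\label{exchange}
\end{equation}
where $\tilde V$ is $V$ with waves 1 and 2 exchanged.

For $r=1,2,3$, the form $V$ lives on a quotient of dimension $3,2,1$, so it has
at most $5,2,0$ generic zeros. It remains to exclude type $(1,5)$. Six generic
points of projective 3-space lie on a twisted cubic. We can thus take
$\xi_1=(1,0,0,0)$, $\xi_2=(0,0,0,1)$, and the other momenta proportional to
$(1,s_i,s_i^2,s_i^3)$. Then $V=c\,(z_1z_3-z_2^2)$ and
$\tilde V=\tilde c\,(z_0z_2-z_1^2)$. Eq.~(\ref{exchange}) reads
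$cz_1+\tilde cz_2=0$, so $V=0$.

For generic momenta, the bracket products in Eq.~(\ref{factor}) are a basis of
the forms with the required kernel and zeros. They stay linearly independent
outside a set of complex codimension at least two. (For $B,B'$ it suffices that
$\xi_2,\dots,\xi_5$ give distinct points modulo $\xi_1$, not all collinear.)
Hence the rational coefficients $W,W'$ are polynomials. This proves Lemma~1.

%-------------------------------------------------------------- tool 3
\medskip
A {\it Killing metric} will mean a metric near $P$ with a Killing field which
is nonzero at $P$.

{\it Lemma 2. Let $f$ be smooth in $g,u_1,u_2$ and polynomial of weight at most
$w$ in $u_3,u_4,\dots$\,. Suppose that $f$ vanishes at $P$ for all Killing
metrics. Then each derivative $\partial_{d_1}(1)\cdots\partial_{d_m}(m)f$ with
$d_i\ge3$ and $\sum(d_i-2)=w$ vanishes if the momenta lie in a hyperplane. If
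some waves are replaced by pure-gauge waves, only the other momenta need to lie
in a hyperplane. In particular, $f=0$ if $w\le3$.}

The proof: put $P$ at $x=0$, and let the hyperplane consist of the covectors
annihilating a vector $X\neq0$. A wave in $u_2$ contributes a multiple of
$(\xi\wedge y)^{\otimes2}$ to the curvature, and every plane contains a
covector annihilating $X$. Hence every curvature tensor at $P$ is realized by a
metric $g_0=g(P)+\mbox{(quadratic terms)}$ which is constant along $X$. By the
existence of normal coordinates, any prescribed values of $g,u_1,u_2$ are those
of some $\chi^*g_0$, where $\chi$ fixes $P$ and $d\chi(P)=1$.

For $d\ge3$, let $h_d$ be a symmetric tensor, polynomial and homogeneous of
degree $d$, and constant along $X$. Let $Y_{d+1}$ be any homogeneous polynomial
vector field of degree $d+1$, and put $\psi_t(x)=x+\sum t^{d-2}Y_{d+1}$. Then
\[
\chi^*\psi_t^*\Big(g_0+\sum t^{d-2}h_d\Big)
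\]
is a Killing metric with the prescribed $g,u_1,u_2$, and
\[
u_d=t^{d-2}\,\partial^d\big(h_d+{\cal L}_{Y_{d+1}}g(P)\big)+O(t^{d-3}).
\]
For $t\to\infty$ we find that the weight-$w$ part of $f$ vanishes on a product
of linear spaces, one for each $d$. These contain all waves with $\xi(X)=0$ and
all pure-gauge waves. Differentiating along them proves the claim. The last
statement holds because three momenta always lie in a hyperplane.

%-------------------------------------------------------------- step 1
\medskip
The {\it first step}, the proof of covariance, starts with the inheritance of
symmetries. Let $K$ be a Killing field of $g$ on an open set, and let
$g_s=g+sh$ with $h$ compactly supported there. By Eq.~(\ref{cons}),
\[
s\,{\cal E}^{ab}[g_s]\,({\cal L}_Kh)_{ab}
=2D_a\big({\cal E}^{ab}[g_s]\,(g_s)_{bc}K^c\big).
\]
After subtracting the same equation for $s=0$, the right-hand side is the
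divergence of a compactly supported field. We integrate, divide by $s$, and let
$s\to0$. This gives $\int{\cal E}^{ab}[g]({\cal L}_Kh)_{ab}=0$ for all $h$,
hence
\begin{equation}
{\cal L}_Kg=0\quad\Rightarrow\quad{\cal L}_K\big(E[g]\big)=0.\label{inherit}
\end{equation}

Every germ of an orientation-preserving diffeomorphism of $\mathbb R^4$ extends
to a compactly supported diffeomorphism~\cite{Palais}. It thus suffices to show
that $F=E^\psi-E$ is zero for compactly supported $\psi$. The law $F$ is
conserved and vanishes for $x$ outside a compact set.

It follows that $F$ vanishes at any $P$ for every Killing metric. Indeed, after
transforming $F$ and $g$ by a further compactly supported diffeomorphism, the
metric is independent of one coordinate near $P$. We extend it along the whole
coordinate line. By Eq.~(\ref{inherit}), $F[g]$ is constant on that line, and
it is zero far away.

Suppose that $F\ne0$, with leading symbol $V$. Lemma~1 gives $m\le5$, and
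Lemma~2 excludes $m\le3$.

For $m=4$, the type is $(1,3)$ or $(2,2)$. By Lemma~2, $V$ vanishes when
$[1234]=0$, and it is gauge invariant in every wave. Hence $V=[1234]\,U$ with
$U$ gauge invariant. For $i>r$, $U$ has degree two in $\xi_i$, so by (a) it is
a function of the plane $\Pi_i$. Since it vanishes at $z=\xi_i$, it vanishes on
all of $\Pi_i$, and therefore on $\Pi_i+{\rm span}(\xi_1,\dots,\xi_r)$. For
type $(2,2)$ this is the whole space. For type $(1,3)$ we obtain three distinct
hyperplanes, while a nonzero quadratic form vanishes on at most two. So $V=0$.

For $m=5$, the type is $(1,4)$. Let $\Delta_i$ be the determinant of the four
momenta other than $\xi_i$. By Lemma~2, $\gamma_iV$ vanishes on the irreducible
hypersurface $\Delta_i=0$. Since $B,B'$ are independent at its generic points,
$\Delta_i$ divides $\gamma_iW$ and $\gamma_iW'$.

For distinct $i,j,k$, the polynomial $\gamma_i\gamma_j\gamma_kW$ is then
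divisible by $\Delta_i\Delta_j\Delta_k$. It has only degree two in each of the
other two momenta, so it is zero. Thus $\gamma_i\gamma_jW/\Delta_i$ is
annihilated by $\gamma_k$ and linear in $\xi_k$, hence zero by (a). The same
argument now gives $\gamma_iW=0$. So $W$, and likewise $W'$, is a function of
the five planes.

These planes are five generic lines of projective 3-space. Choose a line
meeting $\Pi_1,\Pi_2,\Pi_3$ but not $\Pi_4,\Pi_5$, and a generic projective
plane through it. Take as $\xi_i$ the intersection of this plane with $\Pi_i$.
Then $V=0$ by Lemma~2, while $B=0$ and $B'\neq0$. Hence $W'=0$. Exchanging 3
and 4 gives $W=0$.

All cases are contradictory. Therefore $F=0$, and $E$ is covariant.

%-------------------------------------------------------------- step 2
\medskip
In the {\it second step}, covariance lets us work at $g=\eta$ and $u_1=0$. The
map $x\to-x$ preserves the orientation, reverses $u_3$, and fixes $u_2$, $u_4$,
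and $E^{ab}$. Hence $E$ is even in $u_3$, and $w$ is even. We shall exclude
$w=6$, using a momentum identity which holds whenever $w>0$.

Put $g_\epsilon(x)=\eta+\epsilon^2h(x/\epsilon)$. The expression
$\epsilon^w{\cal E}[g_\epsilon](\epsilon x)$ is smooth in $\epsilon$, and at
$\epsilon=0$ it is the weight-$w$ part $E^{(w)}[h]$. Three properties pass to
this limit: (1)~$D_aE^{(w)ab}=0$. (2)~$E^{(w)}$ is unchanged under
$h\to h+{\cal L}_Y\eta$, by covariance under
$x\to x+\epsilon^3Y(x/\epsilon)$. (3)~The Euler--Lagrange expression of
$E^{(w)ab}h_{ab,c}$ vanishes, because
${\cal E}^{ab}g_{ab,c}=2D_a({\cal E}^{ab}g_{bc})$.

Write $h=h_*+v$, with $h_*$ a quadratic polynomial at which $V\ne0$. The Taylor
expansion of $E^{(w)}$ in $v$ begins with $E_m[v]+E_{m+1}[v]$. The term $E_m$,
of degree $m$, has constant coefficients and is purely of type $(r,q)$, since
terms of weight $w$ and lower degree in $u_4$ have more than $m$ factors. The
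tensor $h_{*ab,c}$ is linear in $x$, hence of the form ${\cal L}_Y\eta$, so its
contraction with $E_{m+1}$ is a divergence by (1). Now (3) gives
$\int E_m^{ab}[v]\,v_{ab,c}=0$ for all compactly supported $v$.

Take $m+1$ waves with $\xi_0+\dots+\xi_m=0$. Let $V_0$ be the sum of
$V(z=y_0)$ over the choices of the $r$ fourth-order waves among $1,\dots,m$.
Let $V_j$ be $V_0$ with waves 0 and $j$ exchanged. Polarization and Fourier
transformation of the last integral give
\begin{equation}
\sum_{j=1}^m\xi_j\,(V_j-V_0)=0.\label{momentum}
\end{equation}
By (1) and (2), each $V_j$ is gauge invariant in all $m+1$ waves.

We call $\xi_j\to\xi_j-s\theta$, $\xi_k\to\xi_k+s\theta$ the {\it shift}
$(j,k)$. Under it $V_j$ has degree at most four in $s$, because $V_j$ is a
polynomial in the momenta other than $\xi_j$, of degree at most four in each.
We claim that
\begin{equation}
V_0\ \mbox{has degree}\le4\ \mbox{under every shift}.\label{shift}
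\end{equation}
For $m\le4$ the momenta in Eq.~(\ref{momentum}) are generically independent.
Then $V_0=V_j$ for all $j$, which proves the claim.

For $m=5$ we eliminate $\xi_0$. Cramer's rule gives
\[
V_j-V_0=(-1)^j\Delta_j\,Z ,
\]
where $Z$ is a polynomial because the $\Delta_j$ are coprime. It is gauge
invariant and has degree $16-4=12$ in the momenta. The equation for $j=1$ shows
that its degree in $\xi_1$ is at most four. Its part $Z_4$ of degree four in
$\xi_1$ has total degree eight in $\xi_2,\dots,\xi_5$. By (a), $Z_4$ has degree
two in each of these and is a function of $\Pi_2,\dots,\Pi_5$.

The part of $V_2$ of degree five in $\xi_1$ is $[1345]\,Z_4$. Under the shifts
$(2,k)$, $k=3,4,5$, its $s^5$-coefficient must vanish. Hence $Z_4=0$ whenever
$\xi_2$ is parallel to $\xi_3$, $\xi_4$, or $\xi_5$, and (b) gives $Z_4=0$. So
$V_2$ has degree at most four in $\xi_1$, i.e.\ under the shift $(0,1)$.
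Relabelling the waves proves Eq.~(\ref{shift}).

Now suppose that $w=6$, and fix $k>1$. Let $f$ be the part of $V_0$ which has
the same degrees as $V$ in all momenta other than $\xi_1,\xi_k$. Its total
degree in $\xi_1,\xi_k$ is $N=8$ for $k\le r$ and $N=7$ for $k>r$. By
Eq.~(\ref{shift}) and homogeneity, $f$ vanishes to order $N-4$ on
$\xi_1+\xi_k=0$.

For $N=8$ we have $f=V$. For $N=7$, $f$ is the sum of $V$ and a term of degree
three in $\xi_1$, so $V=(\xi_1\cdot\partial/\partial\xi_1-3)f$. Since $V$ is
homogeneous in each momentum, it vanishes on $\xi_1\parallel\xi_k$ to order
four for $k\le r$, and to order two for $k>r$.

The substitution $\xi_k=c\,\xi_1+\epsilon p$ extracts exactly $\epsilon^2$,
respectively $\epsilon$, from the bracket products in Eq.~(\ref{factor}), and
it leaves them independent. Hence $W$ and $W'$ vanish on
$\xi_1\parallel\xi_k$ to order two, respectively one. They are functions of the
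planes by (a), and as functions of $\Pi_1$ they have zeros of total
multiplicity $2(r-1)+q=4$. By (b) they vanish. This contradiction proves
\begin{equation}
w\le4.\label{w4}
\end{equation}

Let ${\cal E}'$ be the linearization of ${\cal E}$, and let
$H={\cal E}'-{\cal E}'^*$ be the {\it Helmholtz operator}. The law is
variational if and only if $H=0$~\cite{AP}. Covariance gives
${\cal E}'({\cal L}_Xg)={\cal L}_X{\cal E}$. Varying $g$ in
$\int{\cal E}^{ab}({\cal L}_Xg)_{ab}=0$ gives the same equation for
${\cal E}'^*$. Thus, as in Refs.~\cite{Takens,AP},
\begin{equation}
H[g]({\cal L}_Xg)=0\quad\mbox{for all }g\mbox{ and }X.\label{helm}
\end{equation}
For a Killing metric, we put $X=K$, replace $g$ by $g+sh$, divide by $s$, and
let $s\to0$. The result is $H[g]({\cal L}_Kh)=0$. Near $P$ every symmetric
tensor has the form ${\cal L}_Kh$. So $H$ vanishes for all Killing metrics.

The operator $H$ has order at most four. For $d=3,4$, the coefficients of its
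$d$-th derivatives are sums of terms
$D^{j-d}(\partial{\cal E}/\partial u_j)$ with $d\le j\le4$. Their weight is at
most $w+2-d$, which is at most three by Eq.~(\ref{w4}). They vanish by Lemma~2.

Hence $H$ has order at most two. By Eq.~(\ref{helm}) and $H^*=-H$, its
principal symbol is gauge invariant in both polarizations. A symbol of degree
zero or one vanishes by (a). A symbol of degree two is symmetric by (c) and
antisymmetric by $H^*=-H$. Therefore $H=0$, and $E$ is variational.

%-------------------------------------------------------------- order five
\medskip
For {\it order five} we use the Jacobian construction of Navarro and
Navarro~\cite{NN19}. A covariant example of this order is announced there, and
we claim no priority for it. Let $I_0,\dots,I_5$ be the two quadratic Weyl
invariants and the traces of the first four powers of the Ricci tensor. For
compactly supported $h$, define $E$ by
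\begin{equation}
\int{\cal E}^{ab}h_{ab}\,d^4x=\int\varphi\sum_{A=1}^5(-1)^{A+1}\,\delta_hI_A
\bigwedge_{C\ne0,A}dI_C .\label{five}
\end{equation}
Two integrations by parts show that the order is at most five, both for
$\varphi=\varphi(x)$ and for $\varphi=I_0$. For $h={\cal L}_Xg$, the sum is the
contraction of $X$ with $dI_1\wedge\dots\wedge dI_5=0$. So $E$ is conserved.

At a generic curvature, the principal symbols $p_A(\xi,y)$ of the $\delta_hI_A$
are six linearly independent functions of the plane. Four generic waves in
$u_3$ make $dI_A=\sum_ip_A(\xi_i,y_i)\,\xi_i$ independent for $A=2,\dots,5$, so
that $I_2,\dots,I_5$ are local coordinates. Let $Q_0h$ and $Q_1h$ be the
variations of $I_0$ and $I_1$ at fixed values of these coordinates. Their
principal symbols are again linearly independent, and Eq.~(\ref{five}) equals
$\pm\int\varphi\,Q_1h\,d^4I$.

This is nonzero for a suitable $\varphi(x)$ of compact support. The resulting
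law vanishes outside that support, so it is not covariant.

For $\varphi=I_0$ the law is covariant, and its antisymmetrized second
variation is $\pm\int(Q_0h\,Q_1h'-Q_0h'\,Q_1h)\,d^4I$. If this vanished, the
ratio of the symbols of $Q_0$ and $Q_1$ would be independent of $y$. Depending
only on the plane, it would also be independent of $\xi$, contrary to linear
independence. The proof of Theorem~1 is complete.

%-------------------------------------------------------------- step 3
\medskip
In the {\it third step}, $E$ has order at most three and satisfies
Eq.~(\ref{newton}). By the first step it is covariant. For vanishing data,
Lorentz invariance gives $E^{ab}=\lambda\,\eta^{ab}$. Since this is a limit of
dust values, $\lambda=0$. By Lemma~1 and evenness in $u_3$, the type is $(0,0)$
or $(0,2)$.

Suppose that the type is $(0,2)$. By Eq.~(\ref{momentum}), $V$ is symmetric in
the three waves $0,1,2$, where $y_0=z$. By Lemma~1 it depends on $z$ only
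modulo $\xi_1,\xi_2$, and by symmetry the same holds for $y_1$ and $y_2$. For
$z=y_1$ it is gauge invariant, of degree three in $\xi_1$ and four in $y_1$,
hence zero by (a). So $[12zy_1]$ divides $V$, and by symmetry so do $[12y_1y_2]$
and $[12y_2z]$. Counting degrees,
\begin{equation}
V=c\;[12zy_1]\,[12y_1y_2]\,[12y_2z].\label{cubic}
\end{equation}
This is the symbol produced by Lovelock's cubic Lagrangian, in agreement with
Refs.~\cite{NN3,FNN}.

The factor $c$ could still depend on $u_2$. But for a law of order three,
Eq.~(\ref{C}) holds with $\partial_2,\partial_3$ in place of
$\partial_3,\partial_4$, by the same derivation. It shows that
$\partial_2(\xi,y)V$ vanishes at $z=\xi$. Hence $\partial_2c=0$, and $c$ is a
nonzero constant.

We now take $\xi_1=dx^1$, $\xi_2=dx^2$, $y_1=dx^3$, $y_2=dx^0$, and the data
$u_1=u_2=0$,
\[
u_3=\epsilon\,\xi_1^{\otimes3}\otimes y_1\otimes y_1
\pm\epsilon\,\xi_2^{\otimes3}\otimes(y_1\otimes y_2+y_2\otimes y_1).
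\]
Only the cross term contributes to $E$, because $V$ vanishes for equal momenta.
It is obtained by differentiating Eq.~(\ref{cubic}) in $y_2$ along $y_1$,
\[
E(z)=\mp\,c\,\epsilon^2\,[12y_1y_2]\,[12zy_1]^2 .
\]
For one choice of sign, $E^{ab}=|c|\,\epsilon^2\,\delta^a_0\delta^b_0$. These
are arbitrarily small dust data with {\it zero curvature} at $P$, in
contradiction to Eq.~(\ref{newton}).

Hence $E$ has order two, and the rest is Lovelock's theorem, which is now
immediate. We have $\xi\cdot\partial_2E=0$, and $\partial_2E$ is a function of
the plane by covariance. So the whole plane lies in its kernel. A second
derivative has two generic planes in its kernel and vanishes. Thus $E$ is
linear in $u_2$. By (c), its symbol is a Lorentz-invariant quadratic form in
$\xi\wedge y\wedge z$, which is unique up to a factor. Therefore
$E^{ab}=\kappa\,G^{ab}$. Dust data exist only for $\kappa\ne0$, and they have
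$R_{00}=\rho/2\kappa$. Eq.~(\ref{newton}) gives $\kappa=1/8\pi G_{\rm N}$.

%-------------------------------------------------------------- order four
\medskip
At {\it order four} this uniqueness is lost. The quadratic form
$\Phi(T)=T^a{}_bT^b{}_a-(T^a{}_a)^2$ vanishes on dust. Let $\sqrt{-g}\,S^{ab}$
be the Euler--Lagrange expression of $\sqrt{-g}\,\Phi(G)^4$. For a length
$\ell>0$, the law
\begin{equation}
8\pi G_{\rm N}\,E^{ab}=G^{ab}+\ell^{14}S^{ab}\label{four}
\end{equation}
is covariant and conserved, and its order is at most four. Each term of $S$
contains $\Phi(G)^3$, differentiated at most twice. Hence
$\ell^{14}S=\Phi(G)\,M$, where $M$ is polynomial in the curvature and its
derivatives and vanishes for vanishing data.

If $G^{ab}$ has the form of dust at $P$, then $S=0$ there, so arbitrarily small
dust data exist. Conversely, for any dust data,
\[
0=\Phi\big(G+\Phi(G)M\big)
=\Phi(G)\,\big[1+2\Phi(G,M)+\Phi(G)\Phi(M)\big],
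\]
with $\Phi(\cdot,\cdot)$ the associated bilinear form. For small data the last
factor is positive, so $\Phi(G)=0$ and $S=0$. Thus $R_{00}=4\pi G_{\rm N}\rho$
holds {\it exactly} for all sufficiently small dust data.

Nevertheless $S\neq0$. The Lagrangian is homogeneous of degree $-6$ in
$g_{ab}$, so $g_{ab}S^{ab}=-6\,\Phi(G)^4$ plus the divergence of a vector built
from the curvature. On de~Sitter space that vector vanishes, while
$G^{ab}=-\Lambda g^{ab}$ and $\Phi(G)=-12\Lambda^2$. The proof of Theorem~2 is
complete.

%-------------------------------------------------------------- remarks
\medskip
Four remarks delimit these results.
(1)~Compared with Ref.~\cite{Schmid}, Lorentz covariance is no longer assumed,
and Newton's law is needed only as a limit, for one observer at one event. Its
exact validity for dust of any density, everywhere, is a consequence.
(2)~Eq.~(\ref{four}) shows that covariance, conservation, and Newtonian
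measurements on dust near flat spacetime do not determine the field equations
without a further hypothesis. Among bounds on the order, ours is the weakest
possible.
(3)~For laws of order three, the first step works in every dimension $D\ge2$
and every signature: $\xi\cdot\partial_3E=0$ gives $m\le D-1$, and so few
momenta always lie in a hyperplane. The classification of Ref.~\cite{FNN}, in
its oriented form, therefore holds without the hypothesis of covariance. At
order four, our proof is confined to four dimensions.
(4)~We do assume that the metric is the only dynamical gravitational field,
that the law is smooth for all data, and that Eq.~(\ref{cons}) is an identity.

Under these assumptions, every law of order at most three which obeys
Eq.~(\ref{newton}) reads, for all sources and all field strengths,
\begin{equation}
G^{ab}=8\pi G_{\rm N}\,T^{ab}.
\end{equation}

\begin{thebibliography}{9}

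\bibitem{Schmid}
C.~Schmid, arXiv:1609.02195 (2016); see also arXiv:1607.08661 (2016).

\bibitem{Lovelock71}
D.~Lovelock, J.~Math.\ Phys.\ {\bf 12}, 498 (1971).

\bibitem{AP}
I.~M.~Anderson and J.~Pohjanpelto, J.~Geom.\ Phys.\ {\bf 62}, 2376 (2012),
arXiv:1202.5811.

\bibitem{Takens}
F.~Takens, in {\it Geometry and Topology}, Lecture Notes in Mathematics
{\bf 597} (Springer, Berlin, 1977), p.~581.

\bibitem{NN3}
A.~Navarro and J.~Navarro, {\it Lovelock's theorem at third order},
arXiv:2612.24992.

\bibitem{FNN}
D.~J.~F.~Fox, A.~Navarro Garmendia, and J.~Navarro Garmendia,
{\it Third-order symmetric divergence-free two-tensors of pseudo-Riemannian
metrics}, arXiv:2612.48221.

\bibitem{Lovelock69}
D.~Lovelock, Arch.\ Ration.\ Mech.\ Anal.\ {\bf 33}, 54 (1969).

\bibitem{NN19}
A.~Navarro and J.~Navarro, {\it Identically conserved gravitational tensors
need not be variational}, arXiv:2612.23408.

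\bibitem{Palais}
R.~S.~Palais, Proc.\ Amer.\ Math.\ Soc.\ {\bf 11}, 274 (1960).

\end{thebibliography}

\end{document}
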